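# A root-counting proof of the Khoroshkin–Pakuliak relation for nested Bethe vectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Khoroshkin and Pakuliak expressed the universal Bethe vectors of $U_q(\widehat{\mathfrak{gl}}_N)$ through those of $U_q(\widehat{\mathfrak{gl}}_{N-1})$ and the inverse of a generating series of strings. We give a short proof for all $N$ and all numbers of Bethe parameters. It replaces the reordering of composed currents by counting the roots of a polynomial in one variable.

## 1. Previous work and what is new

The main result of [KP, §§4.3–4.5] is the hierarchical relation

$$P^+(\mathcal F^N)=\bigl(P^-(\tilde{\mathcal S}^N)\bigr)^{-1}\star P^+(\tilde{\mathcal F}^{N-1})\star\mathcal F^2,\tag{1}$$

together with a formula for the inverse as a sum over tableaux. A special case is the main tool in the derivation of the universal Bethe equations in [FKPR].

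The difficulty is to identify the string factor, that is, to prove the recursion for negative projections in [KP, §4.2]. That calculation is omitted in [KP], as being analogous to the proof of [KP2, Proposition 4.2]. The method is to move currents past projections of products of currents, using relations between composed currents. Its counterpart in [OPS] takes two appendices and is described there as the most difficult technical result. For versions of the projection method for Yangian doubles, see [HLPRS] and [LPR]. I know of no earlier proof of (1) that avoids this reordering.

**The theorem is due to Khoroshkin and Pakuliak; what is new is the proof.** We write the unknown factor in two ways. One shows that it is a polynomial with prescribed zeros and prescribed values on certain diagonals. The other bounds its degree. These data determine it (Lemma 3), and the string has the same data. We need no table of relations between composed currents, and we never commute a current with a projection.

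The only inputs are the defining relations and the standard decomposition by which the projections are defined. Both are stated in §2.1. No lemma of [KP], [KP2] or [OPS] is used. Section 6 checks that our theorem is exactly (1) with its tableau formula, and corrects a sign in the latter. Section 7 covers the $\mathfrak{gl}_2$ application in [KP].

Shuffle products and wheel conditions come from Feigin–Odesskii [FO] and Enriquez [E]. Combining wheel conditions with degree bounds is familiar from [FHHSY, N]. Determining a function by its degree and special values is the Izergin–Korepin method, going back to [K].

## 2. Setting and statement

### 2.1. The algebra

Let $q\in\mathbb C^\times$ not be a root of unity, and put $r=N-1$. Every variable $x$ has a *colour* $c(x)\in\{1,\dots,r\}$. Two variables are *adjacent* if their colours differ by 1. Put

$$\zeta(x,y)=\begin{cases}(qx-q^{-1}y)/(x-y),&c(x)=c(y),\\ x-y,&c(x)=c(y)+1,\\ qy-q^{-1}x,&c(x)=c(y)-1,\\ 1,&\text{otherwise.}\end{cases}$$

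For disjoint sets of variables, let $\zeta(J,K)=\prod_{x\in J,\,y\in K}\zeta(x,y)$.

Let $U$ be the current Borel subalgebra of $U_q(\widehat{\mathfrak{gl}}_N)$. It is generated by the modes of $F_a(x)=\sum_nF_a[n]x^{-n}$ and $k_a^+(x)^{\pm1}$, and is graded by mode number. For $c(x)=a$, write $F(x)=F_a(x)$ and $\psi(x)=k_a^+(x)k_{a+1}^+(x)^{-1}$. With denominators cleared, we have

$$\zeta(x,y)F(x)F(y)=\zeta(y,x)F(y)F(x),\qquad \zeta(x,y)\psi(x)F(y)=\zeta(y,x)F(y)\psi(x).\tag{2}$$

For $x,y$ of the same colour and $z$ adjacent to them, the Serre relation is

$$F(x)F(y)F(z)-(q+q^{-1})F(x)F(z)F(y)+F(z)F(x)F(y)+(x\leftrightarrow y)=0.\tag{3}$$

The Drinfeld coproduct and the counit satisfy $\Delta F(x)=1\otimes F(x)+F(x)\otimes\psi(x)$, $\varepsilon(F)=0$ and $\varepsilon(\psi)=1$.

As in [KP], we start from the following structure [EKP, KPT]. There are graded subalgebras $U^-=U_f^-$ and $U^+=U_F^+$ such that:

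- multiplication $U^-\otimes U^+\to U$ is bijective;
- $U^+$ lies in degrees $\ge0$, and $U^-\cap\ker\varepsilon$ lies in degrees $<0$;
- $\Delta U^-\subset U^-\otimes U$ and $\Delta U^+\subset U\otimes U^+$, with completed tensor products.

For $w_\pm\in U^\pm$, the projections are $P^-(w_-w_+)=w_-\varepsilon(w_+)$ and $P^+(w_-w_+)=\varepsilon(w_-)w_+$. Thus $P^-(vw)=P^-(vP^-(w))$ and $P^+(wv)=P^+(P^+(w)v)$. For homogeneous $w\in\ker\varepsilon$ it follows that

$$P^-(vw)=0\ \text{ if }\deg w\ge0,\qquad P^+(wv)=0\ \text{ if }\deg w<0.\tag{4}$$

Infinite sums are taken in the completion $\overline U$ with respect to the left ideals $M_k=U\,U_{>k}=U^-U^+_{>k}$, $k\geq 0$. Multiplication and $P^\pm$ extend by continuity, and $P^-$ kills $M_0$.

### 2.2. Families

For a finite set $I$ of variables, let $I^a$ be its subset of colour $a$, and let $I'=I\setminus I^1$. Put

$$\mathcal V(I)=\overline U[[I^{\pm1}]]\otimes_{\mathbb C[I^{\pm1}]}\mathbb C(I).$$

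An identity in $\mathcal V(I)$ is an identity of formal series after multiplication by some nonzero polynomial.

A *family* $A$ assigns to every $I$ an element $A(I)\in\mathcal V(I)$, compatibly with colour-preserving renamings of the variables. Write $A^\pm=P^\pm(A)$, and define

$$(A_1\star A_2)(I)=\sum_{I=J\sqcup K}\zeta(J,K)A_1(J)A_2(K).$$

This product is associative, since both bracketings give a partition $J\sqcup K\sqcup L$ the weight $\zeta(J,K)\zeta(J,L)\zeta(K,L)$. The unit is supported on $I=\varnothing$. If $A(\varnothing)=1$, then

$$A^{-1}=\sum_{h\ge0}(-1)^h(A-1)^{\star h},\tag{5}$$

and this sum is finite for each $I$.

### 2.3. Products of currents and strings

Call a formal series *regular* if, modulo each $M_k$, the exponents of all its variables are bounded below. Modulo $M_k$, each homogeneous part of a regular series is a Laurent polynomial. We may therefore divide, substitute and compare extreme degrees as for Laurent polynomials.

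Order $I=\{x_1,\dots,x_n\}$, and let $D$ be the product of $x_i-x_j$ over all $i<j$ with $c(x_i)=c(x_j)$. Define $B(I)$ by

$$D\,B(I)=\Bigl(D\prod_{i<j}\zeta(x_i,x_j)\Bigr)F(x_1)\cdots F(x_n).\tag{6}$$

By (2), reordering changes the right side only by a sign, the same sign as for $D$. Any variable can be put last, so the right side is regular. It is antisymmetric within each colour, so it is divisible by $D$. Hence $B(I)$ is a regular series independent of the ordering, and

$$B(J\sqcup K)=\zeta(J,K)B(J)B(K).\tag{7}$$

This holds for formal series after multiplication by $D$.

The family $B^+$ consists of the universal off-shell Bethe vectors. Let $B'$ be the restriction of $B$ to sets without colour 1, and let $B_1$ be its restriction to sets with only colour 1. Both are extended by zero.

A *segment* is a set with exactly one variable of each colour $a,a+1,\dots,b$. It is a *chain* if $a=1$. For a segment $C$, the symbol $|_C$ means that all its variables are set equal to the one of lowest colour. For a partition $\pi$ into chains, $|_\pi$ means doing this for each chain.

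For a chain $C=\{x_1,\dots,x_\ell\}$ with $c(x_a)=a$, put

$$F_{\ell+1,1}(x_1)=x_1^{1-\ell}B(C)|_C,\qquad Y_\ell(C)=x_2\cdots x_\ell\,F_{\ell+1,1}(x_1).$$

By (6), $F_{\ell+1,1}(x)$ is the usual composed current $(q-q^{-1})^{\ell-1}F_1(x)\cdots F_\ell(x)$. Let $Y_\ell$ vanish on all other sets. The family of *dual strings* is

$$S=\exp_\star(Y_r)\star\cdots\star\exp_\star(Y_1).$$

Call $I$ *admissible* if all the numbers $m_a=|I^a|-|I^{a+1}|$ are nonnegative, where $I^{r+1}=\varnothing$. Then $S(I)=0$ unless $I$ is admissible, in which case

$$S(I)=\frac1{\prod_am_a!}\sum_{(C_1,\dots,C_n)}\ \prod_{i<j}\zeta(C_i,C_j)\;Y_{|C_1|}(C_1)\cdots Y_{|C_n|}(C_n).\tag{8}$$

The sum is over ordered partitions of $I$ into chains of non-increasing length.

**Theorem.** *We have*

$$B^-=B'^-\star S^-,\qquad B^+=(S^-)^{-1}\star B'^+\star B_1.\tag{9}$$

*For $I\ne\varnothing$,*

$$(S^-)^{-1}(I)=\sum_{h\ge1}(-1)^h\sum_{(I_1,\dots,I_h)}\ \prod_{i<j}\zeta(I_i,I_j)\;S^-(I_1)\cdots S^-(I_h),\tag{10}$$

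*where the inner sum is over ordered partitions of $I$ into nonempty admissible sets. In particular, $(S^-)^{-1}(I)=0$ unless $I$ is admissible.*

## 3. Three basic properties of $B$

Let $e(X)$ be the number of unordered adjacent pairs in $X$. Let $e(X,Y)$ be the number of adjacent pairs with one member in $X$ and one in $Y$.

For distinct $x,y$ of the same colour and $z$ adjacent to them, the corresponding *wheel* is the locus

$$\zeta(x,y)=\zeta(y,z)=\zeta(z,x)=0.$$

Explicitly, $y=q^2x$, with $z=x$ if $c(z)=c(x)+1$ and $z=y$ if $c(z)=c(x)-1$.

Parts (a) and (b) below are known, from [EKP, KP2] and [E] respectively. We include short proofs.

**Lemma 1.**

(a) *$B=B^-\star B^+$.*

(b) *$B(I)$ vanishes on every wheel.*

(c) *Let $\varnothing\ne X\subset I$. Every monomial of $B^-(I)$ has total $X$-degree greater than $e(X)$. Every monomial of $B^+(I)$ has total $X$-degree at most $e(X)+e(X,I\setminus X)$.*

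*Proof.* (a) Write $\Delta w=\sum w'\otimes w''$. For $w=w_-w_+$, the coideal properties give

$$\sum P^-(w'')P^+(w')=\sum P^-(w_-'')\,\varepsilon(w_+'')\,\varepsilon(w_-')\,P^+(w_+')=w.$$

Apply this to $F(x_1)\cdots F(x_n)$. The terms of its coproduct are indexed by partitions $I=J\sqcup K$, where $K$ records the factors $F(x)\otimes\psi(x)$. Move the $\psi$'s to the right by (2); there $P^-$ replaces them by 1. After multiplication by $\prod_{i<j}\zeta(x_i,x_j)$, the term becomes $\zeta(J,K)B^-(J)B^+(K)$.

(b) By (7), it suffices to take $I=\{x,y,z\}$. Multiply (3) by $qy-q^{-1}x$, take the coefficient of a fixed power of $z$, and work modulo $M_k$. In five of the six terms, $F(y)$ stands to the right of $F(x)$ or can be put there by (2). In these terms the exponents of $y$ are bounded below. Since $q+q^{-1}\neq0$, the same holds for the sixth term, which comes from

$$(qy-q^{-1}x)F(y)F(z)F(x)=\frac{(y-x)B(I)}{\zeta(y,z)\zeta(z,x)},\qquad |x|\ll|z|\ll|y|.$$

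Write a homogeneous part of the numerator as $vz^m+\zeta(y,z)p_1+\zeta(z,x)p_2$, with $v\in U/M_k$ and Laurent polynomials $p_1,p_2$. The last two summands contribute Laurent polynomials to the chosen coefficient. The first contributes arbitrarily negative powers of $y$ unless $v=0$. So $v=0$, which is the required vanishing.

(c) Scale the variables of $X$ by $\lambda$. The product $\prod_{i<j}\zeta(x_i,x_j)$ has order $e(X)$ at $\lambda=0$ and degree $e(X)+e(X,I\setminus X)$ at infinity. If $X$ is put last, (4) shows that $P^-(F(x_1)\cdots F(x_n))$ has only positive $X$-degrees. If $X$ is put first, it shows that $P^+(F(x_1)\cdots F(x_n))$ has only nonpositive $X$-degrees. Now compare extreme degrees in the projections of (6). ∎

## 4. Interpolation

Let $p$ be a Laurent polynomial in $I'$ with coefficients in a vector space over $\mathbb C(I^1)$. Thus the variables of colour 1 are treated as parameters. Consider three conditions:

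- **(W)** $p$ vanishes on every wheel whose repeated colour is at least 2.
- **(Lo)** For each nonempty $X\subset I'$, all monomials of $p$ have $X$-degree $>e(X)$.
- **(Up)** For each nonempty $X\subset I'$, all monomials of $p$ have $X$-degree $\le e(X)+e(X,I\setminus X)$.

Call a family *polynomial* if every $A(I)$ is a Laurent polynomial in $I'$ with coefficients in $\mathcal V(I^1)$.

**Lemma 2.** *The $\star$-product of two polynomial families is polynomial. If both factors satisfy one of* (W), (Lo), (Up), *then so does the product.*

*Proof.* The only possible new poles are simple poles at $x=y$ with $c(x)=c(y)$. They cancel because the sum is symmetric in $x,y$.

Consider a term $\zeta(J,K)A_1(J)A_2(K)$. If a wheel lies within $J$ or within $K$, the corresponding factor vanishes on it. Otherwise one arrow of the cycle $x\to y\to z\to x$ goes from $J$ to $K$, and $\zeta(J,K)$ vanishes. This proves (W).

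When $X$ is scaled, the order of $\zeta(J,K)$ at zero counts the adjacent pairs in $J\times K$ that lie in $X$. Its degree at infinity counts those that meet $X$. Adding the bounds for the two factors gives (Lo) and (Up). ∎

The next lemma replaces the reordering calculation.

**Lemma 3.** *Suppose that $p$ satisfies* (W), (Lo) *and* (Up), *and that $p|_\pi=0$ for every partition $\pi$ of $I$ into chains. Then $p=0$. This includes the case in which no such partition exists.*

*Proof.* We use induction on $|I|$. If $I'=\varnothing$, take the partition into singletons. Otherwise let $b\ge2$ be the largest colour in $I$. We show successively for $a=1,\dots,b$ that

$$p|_C=0\quad\text{for every segment }C\subset I\text{ with colours }a,\dots,b.$$

For $a=b$ this says that $p=0$.

Let $x$ be the variable of lowest colour in $C$. By (W), $p|_C$ is divisible by

$$Q=\prod_{\substack{y\in I\setminus C\\ a\le c(y)<b}}(y-q^2x)\prod_{\substack{y\in I\setminus C\\ a<c(y)\le b}}(y-q^{-2}x).$$

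Indeed, the factors with $c(y)=1$ are units. Each other factor defines a wheel formed by $y$ and two consecutive variables of $C$, and these factors are pairwise coprime because $q^4\neq1$.

*Case $a=1$.* Here $x$ is a parameter. For $X\subset I'\setminus C$, the lowest and highest $X$-degrees of $Q$ are $0$ and $e(X,C)$. Hence $p|_C/Q$ satisfies (Lo) and (Up) for the set $I\setminus C$. Moreover, $Q$ does not vanish identically on any wheel in $I\setminus C$, or under any partition of $I\setminus C$ into chains. So the quotient inherits the remaining hypotheses, and it is zero by induction on $|I|$.

*Case $a>1$.* Put $m=e(C,I\setminus C)$. By (Lo) and (Up) for $X=C$, the exponents of $x$ in $p|_C$ lie among $m$ consecutive integers. But $p|_C$ has $m$ distinct nonzero roots in $x$. The polynomial $Q$ supplies $m-|I^{a-1}|$ of them. The others are $x=y$ for $y\in I^{a-1}$, by the statement for $a-1$. Hence $p|_C=0$. ∎

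## 5. Proof of the theorem

**Two expressions for one factor.** By (7) and Lemma 1(a),

$$B^-\star B^+=B=B'\star B_1=B'^-\star B'^+\star B_1.$$

Put $G=(B'^-)^{-1}\star B^-$. Then

$$G\star B^+=B'^+\star B_1.\tag{11}$$

The coefficients of $G$ lie in $U^-$, and $\varepsilon(B^+(K))=0$ for $K\ne\varnothing$. Applying $P^-$ to (11) therefore gives

$$G=P^-(B'^+\star B_1).\tag{12}$$

We shall prove that $G=S^-$. Let $P_d$ be $P^-$ followed by projection to degree $-d$. We apply Lemma 3 to $P_dG(I)-P_dS(I)$ for each $I$ and each $d\ge0$.

**The conditions for $G$.** The series $P_dB(I)$ is homogeneous with exponents bounded below, so it is a Laurent polynomial. It satisfies (W) and (Lo) by Lemma 1. By (5), $P_dG(I)$ is a finite signed sum of values of $\star$-products of the families $P_jB$ and $P_jB'$, with $0\le j\le d$. Lemma 2 shows that $P_dG$ is polynomial and satisfies (W) and (Lo).

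By (12),

$$P_dG(I)=P_d\Bigl(\prod_{x\in I^2,\,y\in I^1}(x-y)\;B^+(I')\,B(I^1)\Bigr).$$

By Lemma 1(c), every monomial on the right obeys (Up). The two sides agree as formal series after multiplication by a nonzero polynomial. Comparing highest $X$-degrees gives (Up) for $P_dG(I)$.

**The conditions for $S$.** A chain $C$ contains no wheel. For nonempty $X\subset C'$, the $X$-degree of $Y_\ell(C)$ is $|X|$, and

$$e(X)<|X|\le e(X)+e(X,C\setminus X).$$

So each $Y_\ell$ satisfies all three conditions. By Lemma 2, so does $S$, and hence so does $P_dS$.

**The values of $G$.** Fix a partition $\pi$ of $I$ into chains. Write $x\succ y$ if $x,y$ lie in the same chain of $\pi$ and $c(x)=c(y)+1$. No denominator of $\zeta$ vanishes under $\pi$, whereas

$$\zeta(x,y)|_\pi=0\qquad\text{if }x\succ y.\tag{13}$$

By the definition of $G$,

$$B^-(I)=\sum_{J\subset I'}\zeta(J,I\setminus J)\,B^-(J)\,G(I\setminus J).$$

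If $J\ne\varnothing$, choose $x\in J$ of least colour. Then $x\succ y$ for some $y\notin J$, so the term vanishes under $\pi$ in each degree. Thus

$$P_dG(I)|_\pi=P_dB(I)|_\pi.$$

**The values of $S$.** Suppose that a term $(C_1,\dots,C_n)$ of (8) survives under $\pi$. By (13), if $x\in C_i$, $y\in C_j$ and $x\succ y$, then $j\le i$. The variables of a fixed colour $a\ge2$ occupy exactly $C_1,\dots,C_{|I^a|}$. The resulting map $i\mapsto j$ is injective and satisfies $j\le i$, so it is the identity. Hence the $C_i$ are the chains of $\pi$.

There are $\prod_am_a!$ orderings of these chains by non-increasing length. Since $Y_{|C|}(C)|_C=B(C)|_C$, each of the corresponding summands specializes to $B(I)|_\pi$ by (7). Here (7) may be specialized one chain at a time, because multiplication is continuous and $D|_\pi\ne0$. Thus

$$P_dS(I)|_\pi=P_dB(I)|_\pi.$$

**Conclusion.** Lemma 3 gives $G=S^-$. The definition of $G$ and equation (11) now give (9). Formula (10) is the geometric series (5). Finally, a disjoint union of admissible sets is admissible. ∎

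## 6. Translation into the notation of [KP]

Write $I=\{t^a_i:1\le i\le n_a\}$. Order its variables by decreasing colour, and by decreasing index within each colour. Let $\rho(I)=\prod_{i<j}\zeta(x_i,x_j)$ for this ordering, and put $\bar n!=\prod_an_a!$. The $q$-symmetrization of [KP] is given by

$$\bar n!\,\rho\;\overline{\rm Sym}\,\Phi=\sum_\sigma\sigma(\rho\,\Phi),\tag{14}$$

where $\sigma$ runs over the colour-preserving permutations. To a $q$-symmetric generating series with coefficients $\mathcal A(I)$, we associate the family $\bar n!\,\rho(I)\mathcal A(I)$.

*Products.* The product in [KP] is the sum of the terms $\overline{\rm Sym}\bigl(Z(J,K)\mathcal A_1(J)\mathcal A_2(K)\bigr)$. Here $K$ consists of an initial run of indices in each colour, $J=I\setminus K$, and

$$Z(J,K)=\prod_{\substack{x\in J,\ y\in K\\ c(y)=c(x)+1}}\frac{qy-q^{-1}x}{y-x}.$$

Directly from the definitions,

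$$\rho(I)Z(J,K)=\zeta(J,K)\rho(J)\rho(K).\tag{15}$$

By (14) and (15), their product becomes ours. By (6), the series $\mathcal F^N$, $\tilde{\mathcal F}^{N-1}$ and $\mathcal F^2$ become $B$, $B'$ and $B_1$.

*Strings.* For admissible $I$, let $C_i=\{t^a_{n_a+1-i}:n_a\ge i\}$. The dual string of [KP, §4.2] is the ordered product of the composed currents of $C_1,\dots,C_{n_1}$, multiplied by $\tilde X/\prod_am_a!$, where

$$\tilde X=\prod_{i<j}Z(C_i,C_j)\ \prod_i\prod_{\substack{x,y\in C_i\\c(y)=c(x)+1}}\frac1{1-x/y}.$$

For a chain $C=\{x_1,\dots,x_\ell\}$ with $c(x_a)=a$, we have $\rho(C)\prod_a(1-x_a/x_{a+1})^{-1}=x_2\cdots x_\ell$. So (14) and (15) turn $\tilde{\mathcal S}^N$ into (8).

*Expansions.* In [KP], all expressions are expanded in the region $|t_1^1|\ll\dots\ll|t^r_{n_r}|$. Series that are iterated Laurent series in this region modulo each $M_k$ form a vector space over $\mathbb C(I)$, so they embed in $\mathcal V(I)$. Nothing was therefore lost by clearing denominators. The identities (9) are the recursion of [KP, §4.2] and relation (1).

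*Tableaux.* Record an admissible block $I_i$ as a row with $|I_i^a|-|I_i^{a+1}|$ boxes of type $a$. The block sizes in (10), read from top to bottom, are then exactly the connected tableaux $\chi$ of weight $\bar n$. Let $\mathcal E_\chi$ be the ordered product of the coefficients of $P^-(\tilde{\mathcal S}^N)$ for the rows, and let $Z_\chi=\prod_{i<j}Z(I_i,I_j)$. By (14) and (15), formula (10) says that the coefficient of the inverse series is

$$\sum_\chi(-1)^{\mathsf h(\chi)}\,\overline{\rm Sym}\,(Z_\chi\,\mathcal E_\chi),$$

where $\mathsf h(\chi)$ is the number of rows.

This is the formula of [KP, §4.5], except that the exponent is misprinted there as $\mathsf h(\chi)+1$. For a single variable of colour 1 the coefficient must be $-P^-(F_1(t))$, as it is in [KP, §4.6].

## 7. The application to $\mathfrak{gl}_2$

As an example of the use of (1), [KP, §4.7] derives the universal Bethe equations for $N=2$. For completeness, we recover them from Lemma 1(c) and the classical algebraic Bethe ansatz. No novelty is claimed here; formula (16) is in [EKP, §5].

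Write $k_i=k_i^+$ and $g(t,x)=(q-q^{-1})x/(t-x)$. The series

$$\mathsf a=k_1+F^+k_2E^+,\qquad \mathsf b=F^+k_2,\qquad \mathsf d=k_2$$

are entries of the $L$-operator [DF], and the transfer matrix is $\mathcal T=\mathsf a+\mathsf d$. The $RLL$ relations include $[\mathsf b(t),\mathsf b(x)]=0$ and

$$\begin{aligned}\mathsf a(t)\mathsf b(x)&=\zeta(x,t)\,\mathsf b(x)\mathsf a(t)+g(t,x)\,\mathsf b(t)\mathsf a(x),\\ \mathsf d(t)\mathsf b(x)&=\zeta(t,x)\,\mathsf b(x)\mathsf d(t)-g(t,x)\,\mathsf b(t)\mathsf d(x).\end{aligned}$$

The relation $\mathsf d(t)F(x)=\zeta(t,x)F(x)\mathsf d(t)$ gives $B(I\sqcup\{t\})\mathsf d(t)=F(t)\mathsf d(t)B(I)$. By Lemma 1(c), it follows that $P^+(F(t)\mathsf d(t)F[n])=0$ for $n<0$. These modes generate $U^-$ when $N=2$. Therefore $P^+(F(t)\mathsf d(t)w)=\mathsf b(t)P^+(w)$ for all $w$, and induction gives

$$B^+(I)\prod_{x\in I}k_2(x)=\prod_{x\in I}\mathsf b(x)=:\mathsf b(I).\tag{16}$$

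Let $\mathcal J$ be the left ideal of $U_q(\mathfrak b^+)$ generated by the $E[n]$ with $n>0$, and put $\tau=\zeta(I,t)k_1(t)+\zeta(t,I)k_2(t)$. Move $\mathsf a(t)$ and $\mathsf d(t)$ through $\mathsf b(I)$ by induction on $|I|$. The induction steps use, respectively,

$$\begin{aligned}\zeta(y,t)g(t,x)+g(t,y)g(y,x)&=g(t,x)\zeta(y,x),\\ \zeta(t,y)g(t,x)-g(t,y)g(y,x)&=g(t,x)\zeta(x,y).\end{aligned}$$

Modulo $\mathcal J$, the result is

$$\mathcal T(t)\mathsf b(I)\equiv \mathsf b(I)\tau+\sum_{x\in I}g(t,x)\,\mathsf b(t)\mathsf b(I\setminus x)\bigl[\zeta(I\setminus x,x)k_1(x)-\zeta(x,I\setminus x)k_2(x)\bigr].$$

The brackets vanish under the universal Bethe equations

$$\frac{k_1(x)}{k_2(x)}=\prod_{y\in I\setminus x}\frac{qx-q^{-1}y}{q^{-1}x-qy},\qquad x\in I.$$

Right multiplication by $k_2(x)^{-1}$ preserves $\mathcal J$. So (16) gives $\mathcal T(t)B^+(I)\equiv B^+(I)\tau$ modulo $\mathcal J$, which is the statement of [KP, §4.7].
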